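\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hlong}{\cH_{\rm long}}
\newcommand{\Hbig}{\cH_{\rm big}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title{A short proof of the Erd\H{o}s--Faber--Lov\'asz conjecture for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang, Kelly, K\"uhn, Methuku and Osthus proved that if $n$ is large, then the edges of any linear hypergraph on $n$ vertices can be properly coloured with $n$ colours. We give a short proof of their theorem. Apart from the theorems of Hall and Vizing and Chernoff's inequality, it uses only Kahn's list colouring theorem and the Molloy--Reed bound for locally sparse graphs, each of them once.
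\end{abstract}
\maketitle

\section{Introduction}

Probabilistic methods often determine a colouring parameter up to a factor of $1+o(1)$, and removing the error term tends to require much more work. This paper shows that for one well-known problem the additional work can be done in a few pages. The problem concerns \emph{linear} hypergraphs, those in which no two edges have more than one common vertex.

\subsection{The Erd\H{o}s--Faber--Lov\'asz conjecture}
The \emph{chromatic index} $\chi'(\cH)$ of a hypergraph $\cH$ is the least number of matchings into which its edges can be partitioned. A conjecture of Erd\H{o}s, Faber and Lov\'asz from 1972 (see~\cite{Erdos}) asserts that $\chi'(\cH)\le n$ whenever $\cH$ is linear and has $n$ vertices. Complete graphs of odd order, projective planes and degenerate planes all attain this bound.

For intersecting hypergraphs the conjecture is the theorem of de Bruijn and Erd\H{o}s~\cite{dBE}. In general, the bound $\lceil 3n/2-2\rceil$ is due to Chang and Lawler~\cite{CL}, the fractional version to Kahn and Seymour~\cite{KS}, and the bound $n+o(n)$ to Kahn~\cite{Kahn92}. Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{KKKMO} settled the conjecture for all large $n$.

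\subsection{Main result}
We give a new proof of the main theorem of~\cite{KKKMO}.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that $\chi'(\cH)\le n$ for every linear hypergraph $\cH$ on $n\ge n_0$ vertices.
\end{theorem}

No result of~\cite{KKKMO} is assumed, and the colouring theorems that we quote (see Section~\ref{sec:prelim}) are also used there. The proof in~\cite{KKKMO} needs in addition the theorem of Ehard, Glock and Joos~\cite{EGJ} on pseudorandom hypergraph matchings, Lov\'asz's $(g,f)$-factor theorem, and a case of the overfull subgraph conjecture~\cite{GKO} which rests on the Hamilton decomposition theorem for robust expanders~\cite{KO}. We need none of these. Moreover, the reordering lemma of~\cite{KKKMO} is replaced by a short double count, and the alternating rounds of nibble and absorption are replaced by one application of Kahn's theorem followed by a greedy algorithm.

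\subsection{Related results and open problems}
As far as we know, the proof in~\cite{KKKMO} is the only previous proof of Theorem~\ref{thm:main}. Parts of it are sketched in the survey~\cite{survey}. Its treatment of large edges is extended in~\cite{codegree}, where the list version of Theorem~\ref{thm:main} is proved for hypergraphs of maximum degree at most $(1-\eps)n$. The paper~\cite{KKKMO} also contains two stability theorems, which we do not reprove. Our argument says nothing about small $n$, or about the list version without a degree restriction.

\section{Overview}\label{sec:overview}

We may assume that every pair of vertices lies in an edge. Following~\cite{KKKMO}, we measure a set of edges by its \emph{volume}, the proportion of pairs that it covers. There are two extremal cases: almost all of the volume belongs to edges of size at least $0.99\sqrt n$, or almost all of it belongs to edges of size two. We treat both by elementary arguments, so the nibble (in the form of Kahn's theorem) is needed only when there is room to spare.

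\subsection{The non-extremal case}
Here there is room in two senses. Firstly, the large edges can be coloured with $(1-\sigma)n$ colours. Indeed, in a minimal counterexample, edges of nearly equal size carry almost all of the volume, and their line graph is locally sparse. This strategy is from~\cite{KKKMO}, and local sparsity was used earlier in this context by Faber and Harris~\cite{FH}. Secondly, there is a set $Y$ of at least $\sigma n$ vertices whose degrees are well below $n$.

As in~\cite{KKKMO}, we set aside a reservoir of edges of size two, colour everything else, extend the colour classes over the vertices of high degree using reservoir edges, and finish with Vizing's theorem. The division into small, medium and large edges goes back to Kahn~\cite{Kahn92}. The splitting of colour classes and the special treatment of one exceptional edge also have counterparts in~\cite{KKKMO}.

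The main new point is the choice of the reservoir. We split the vertices randomly into $1/\sigma$ parts and reserve \emph{all} edges of size two inside the parts. A vertex which still has too many uncoloured edges is then joined by uncoloured edges to almost all of its part. So a colour class can be extended greedily as soon as it misses enough vertices of $Y$ in each part, and we can force this by adding dummy edges before applying Kahn's theorem. The colour classes need not be pseudorandom.

\subsection{The extremal cases}
In the first extremal case we follow~\cite{KKKMO} in colouring the largest edges by means of a matching in the complement of the line graph, and in finishing with Hall's theorem, one vertex at a time. Our analysis of the matching is different: in the spirit of Gallai's work on small critical graphs~\cite{Gallai}, we pass to a subfamily in which most edges meet all others, and then use the basic inequality of de Bruijn and Erd\H{o}s~\cite{dBE}. All remaining edges are coloured greedily.

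In the second extremal case the obstacle is parity, since a colour class may be forced to miss a vertex. However, a vertex in $j$ edges of size at least three has degree at most $n-1-j$, so it can afford to be missed $j$ times. We extend only those classes which contain such an edge, and we show that these edges pay for all of the missed vertices but one. Hence Vizing's theorem suffices in this case too. The extension uses short alternating paths, a standard device for edge-colouring dense graphs (see e.g.~\cite{PR}).

\subsection{Organisation of the paper}
Sections~\ref{sec:notation} and~\ref{sec:prelim} contain the notation and the quoted results. Large edges are coloured in Section~\ref{sec:large}. Sections~\ref{sec:plane} and~\ref{sec:complete} deal with the two extremal cases, and Section~\ref{sec:absorb} with the non-extremal case. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

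\section{Notation}\label{sec:notation}

We write $[k]:=\{1,\dots,k\}$, and $a=b\pm c$ means $|a-b|\le c$. A statement made under the hypothesis $a\ll b$ is asserted for all $a$ that are sufficiently small in terms of $b$. Longer hierarchies are read from right to left.

We identify a hypergraph with its set of edges, which are distinct non-empty sets of vertices; in a \emph{multi-hypergraph} edges may be repeated. The number of edges of $\cF$ containing a vertex $v$ is $d_\cF(v)$, and $\Delta(\cF):=\max_v d_\cF(v)$. Two edges \emph{meet} if they share a vertex. All colourings are proper, so a colour class is a matching. It \emph{covers} the vertices in its edges and \emph{misses} the others.

A \emph{linear space} is a hypergraph without singleton edges in which each pair of vertices lies in exactly one edge. From now until the end of Section~\ref{sec:absorb}, $\cH$ denotes a linear space on a set $V$ of $n$ vertices, $G$ is the graph on $V$ formed by its edges of size two, and
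\[
\Hlong:=\{e\in\cH:|e|\ge3\},\qquad \Hbig:=\{e\in\cH:|e|\ge0.99\sqrt n\}.
\]
The edges in $\Hlong$ are called \emph{long}, and $\ell(v)$ is the number of long edges containing $v$. Since $\sum_{e\ni v}(|e|-1)=n-1$, we have
\begin{equation}\label{eq:long}
\ell(v)\le\frac{n-1-d_G(v)}2\qquad\text{and}\qquad d_\cH(v)\le n-1-\ell(v),
\end{equation}
and for $r\ge2$,
\begin{equation}\label{eq:deg}
\Delta(\cF)\le\frac n{r-1}\quad\text{if all edges of $\cF\subseteq\cH$ have size at least $r$.}
\end{equation}
The \emph{volume} of $\cF\subseteq\cH$ is $\vol(\cF):=\sum_{e\in\cF}\binom{|e|}2/\binom n2$. Thus $\vol(\cH)=1$, and
\begin{equation}\label{eq:vol}
\sum_{e\in\cF}|e|\le\vol(\cF)n^2\qquad\text{and}\qquad\sum_{e\in\cF}|e|^2\le2\vol(\cF)n^2.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

Besides Hall's theorem and Chernoff's inequality, we use the following three results.

\begin{theorem}[Vizing~\cite{Vizing}]\label{thm:vizing}
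If a graph has maximum degree at most $D$ and at most one vertex of degree $D$, then its chromatic index is at most $D$.
\end{theorem}

\begin{theorem}[Kahn~{\cite[Theorem 1.1]{Kahn96}}]\label{thm:kahn}
Let $0<1/D\ll\mu\ll\xi,1/r$. Consider a multi-hypergraph whose edges have size at most $r$, in which each vertex lies in at most $D$ edges and each pair of vertices lies in at most $\mu D$ edges. If every edge is given a list of at least $(1+\xi)D$ colours, then the edges can be properly coloured from their lists.
\end{theorem}

(Allowing repeated edges makes no difference here, as one can add a new private vertex to each edge.)

\begin{theorem}[Molloy and Reed~{\cite[Theorem 10.5]{MR}}]\label{thm:MR}
There is an absolute constant $\eps_0>0$ such that the following holds for all sufficiently large $D$. If a graph has maximum degree at most $D$ and each of its neighbourhoods spans at most $0.99\binom D2$ edges, then its chromatic number is at most $(1-\eps_0)D$.
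\end{theorem}

We also record a standard fact about matchings.

\begin{obs}\label{obs:matching}
A graph with $2s$ vertices and minimum degree at least $d$ has a matching with at least $\min(s,d)$ edges.
\end{obs}
\begin{proof}
Suppose that a maximum matching $M$ misses two vertices $x$ and $y$. Then $M$ covers all their neighbours. As there is no augmenting path of length three, at most two edges join $\{x,y\}$ to any given edge of $M$. Hence $2d\le2|M|$.
\end{proof}

\section{Colouring large edges}\label{sec:large}

The aim of this section is to show that, outside the first extremal case, the large edges need noticeably fewer than $n$ colours.

\begin{lemma}\label{lem:large}
Let $0<1/n\ll1/r_0\ll\sigma\ll\delta<1$. If $\vol(\Hbig)\le1-\delta$, then the edges of $\cH$ of size greater than $r_0$ can be coloured with at most $(1-\sigma)n$ colours.
\end{lemma}

The following double count is the key to the proof.

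\begin{proposition}\label{prop:count}
Let $\cF\subseteq\cH$ be non-empty, let $r$ be the smallest size of an edge of $\cF$, and let $k\ge0$. If every edge of $\cF$ meets at least $k$ other edges of $\cF$, then
\[
r\sum_{e\in\cF}|e|\ge k(k-\Delta(\cF)).
\]
\end{proposition}
\begin{proof}
We may assume that $k\ge\Delta(\cF)$. An edge of size $r$ contains a vertex $x$ with $d_\cF(x)\ge k/r$. Each $f\in\cF$ containing $x$ satisfies $\sum_{v\in f\setminus\{x\}}d_\cF(v)\ge k-\Delta(\cF)$, and the sets $f\setminus\{x\}$ are pairwise disjoint. Therefore $\sum_{e\in\cF}|e|=\sum_{v\in V}d_\cF(v)\ge(k/r)(k-\Delta(\cF))$.
\end{proof}

\begin{corollary}\label{cor:order}
Every $\cF\subseteq\cH$ can be ordered so that each edge meets at most $\Delta(\cF)+n\sqrt{2\vol(\cF)}$ earlier edges. In particular, $\chi'(\cF)\le\Delta(\cF)+n\sqrt{2\vol(\cF)}+1$.
\end{corollary}
\begin{proof}
Suppose that each edge of a non-empty $\cF'\subseteq\cF$ meets at least $k\ge\Delta(\cF)$ other edges of $\cF'$. By Proposition~\ref{prop:count} and~\eqref{eq:vol}, we have $(k-\Delta(\cF))^2\le\sum_{e\in\cF'}|e|^2\le2\vol(\cF)n^2$. So we can build the ordering from the end, by repeatedly removing an edge which meets the fewest remaining edges.
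\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Choose $\alpha$ with $\sigma\ll\alpha\ll\eps_0$, where $\eps_0$ is as in Theorem~\ref{thm:MR}. Suppose that the lemma fails, and let $\cF$ be a minimal set of edges of size greater than $r_0$ with $\chi'(\cF)>(1-\sigma)n$. Let $r$ be the smallest size of an edge of $\cF$. By minimality, each edge of $\cF$ meets at least $(1-2\sigma)n$ others, and by~\eqref{eq:deg} we have $\Delta(\cF)\le n/(r-1)\le\sigma n$. Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:sum}
\sum_{e\in\cF}|e|(r-1)\ge(1-1/r)(1-2\sigma)(1-3\sigma)n^2\ge(1-6\sigma)n(n-1).
\end{equation}
In particular $\vol(\cF)\ge1-6\sigma>\vol(\Hbig)$, so $r<0.99\sqrt n$.

Let $\cF_1:=\{e\in\cF:|e|\le(1+\alpha)r\}$ and $\cF_2:=\cF\setminus\cF_1$. Subtracting~\eqref{eq:sum} from the inequality $\sum_{e\in\cF}|e|(|e|-1)\le n(n-1)$ yields $\sum_{e\in\cF}|e|(|e|-r)\le6\sigma n(n-1)$. All terms of this sum are non-negative, and $|e|-r\ge\alpha|e|/2$ for $e\in\cF_2$. Hence $\vol(\cF_2)\le12\sigma/\alpha$, and so $\chi'(\cF_2)\le\alpha n$ by Corollary~\ref{cor:order}.

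The line graph of $\cF_1$ has maximum degree at most $(1+\alpha)rn/(r-1)\le D:=\lfloor(1+2\alpha)n\rfloor$. By linearity, two intersecting edges $e,f\in\cF_1$ have at most
\[
\Delta(\cF)+(|e|-1)(|f|-1)\le\sigma n+(1+\alpha)^2(0.99)^2n\le0.99(D-1)
\]
common neighbours in this graph, so each neighbourhood spans at most $0.99\binom D2$ edges. By Theorem~\ref{thm:MR}, we obtain $\chi'(\cF)\le(1-\eps_0)D+\alpha n\le(1-\sigma)n$, a contradiction.
\end{proof}

\section{Colouring hypergraphs which are close to a plane}\label{sec:plane}

In this section we deal with the first extremal case, which includes both the projective and the degenerate planes.

\begin{lemma}\label{lem:plane}
Let $0<1/n\ll\delta\ll1$. If $\vol(\Hbig)\ge1-\delta$, then $\chi'(\cH)\le n$.
\end{lemma}

We begin with the largest edges. The next statement is a version of~\cite[Lemma 5.1]{KKKMO}.

\begin{proposition}\label{prop:pairs}
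Let $0<1/n\ll1$. If all edges of $\cF\subseteq\cH$ have size at least $0.95\sqrt n$, then $\cF$ has a colouring with at most $n$ colours in which each class has at most two edges.
\end{proposition}
\begin{proof}
Let $m:=|\cF|$ and $p(e):=|e|(|e|-1)$. Then $p(e)\ge0.9n$ for all $e\in\cF$ and $\sum_{e\in\cF}p(e)\le n^2$, so $m\le10n/9$. Choose as many pairs of disjoint edges of $\cF$ as possible, using no edge twice, and let $\nu$ be the number of pairs. Giving one colour to each pair and one to each unpaired edge uses $m-\nu$ colours. So suppose for a contradiction that $m-\nu>n$. Then $\nu<n/9$.

Let $K$ be the set of unpaired edges. By maximality, any two of them meet. Moreover, each pair $\{a,b\}$ has a member which is disjoint from at most one edge of $K$. Indeed, otherwise there are distinct $e,f\in K$ with $a\cap e=b\cap f=\varnothing$, and we could replace $\{a,b\}$ by $\{a,e\}$ and $\{b,f\}$. Obtain $Q$ from $K$ by adding one such member of each pair, and let $K'$ be the set of edges in $K$ which meet every edge of $Q$. Then
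\[
|Q|=m-\nu\ge n+1\qquad\text{and}\qquad|K'|\ge m-3\nu\ge7n/9.
\]

We claim that $\sum_{e\in K'}p(e)\ge n|K'|$. Let $\Delta:=\Delta(Q)$, and note that $\Delta\le2\sqrt n$ by~\eqref{eq:deg}. Each $e\in K'$ meets at least $n$ other edges of $Q$, so $|e|(\Delta-1)\ge n$. This proves the claim if $|e|\ge\Delta$ for all $e\in K'$. Otherwise it shows that $(\Delta-1)^2\ge n$. In this case, choose a vertex $w$ with $d_Q(w)=\Delta$. An edge $e\in K'$ with $w\notin e$ meets the $\Delta$ edges of $Q$ through $w$ in distinct vertices, so
\[
p(e)\ge\Delta(\Delta-1)\ge n+\Delta-1\ge n+\Delta/2.
\]
This applies to at least $n/2$ edges of $K'$. There are at most $\Delta$ other edges in $K'$, and they satisfy $p(e)\ge n-n/10$. Since $n\Delta/4\ge n\Delta/10$, the claim follows.

As $|\cF\setminus K'|\le3\nu$, the claim implies that $\sum_{e\in\cF}p(e)\ge nm-3\nu n/10\ge n(m-\nu)>n^2$, a contradiction.
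\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
By~\eqref{eq:deg} we have $\Delta(\Hbig)\le1.02\sqrt n$. Together with~\eqref{eq:vol}, applied to $\cH\setminus\Hbig$, this gives
\begin{equation}\label{eq:few}
\sum_{e\in\cH}|e|\le\delta n^2+1.02n^{3/2}\le2\delta n^2.
\end{equation}
Hence $U:=\{v\in V:d_\cH(v)\ge n/10\}$ has size at most $20\delta n$. Moreover, at most one edge has size greater than $n/10$. Indeed, if $e$ and $f$ were two such edges, then the pairs $xy$ with $x\in e\setminus f$ and $y\in f\setminus e$ would lie in at least $(n/10-1)^2$ different edges, contrary to~\eqref{eq:few}. Let $R$ be the set of edges of $G$ with exactly one end in $U$. By~\eqref{eq:long},
\begin{equation}\label{eq:half}
\Delta(\cH\setminus R)\le n/2+|U|\le0.51n.
\end{equation}

\step{1}{Colour $\cH\setminus R$ with $n$ colours so that all classes but one cover at most $n/5$ vertices.}

Let $\cB:=\{e\in\cH:|e|\ge\sqrt n/4\}$. Since $\vol(\cB\setminus\Hbig)\le\delta$, we have $|\cB\setminus\Hbig|\le17\delta n$. Thus any edge $e$ meets at most $1.02|e|\sqrt n+17\delta n$ edges of $\cB$.

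First colour the edges of size at least $0.95\sqrt n$ using Proposition~\ref{prop:pairs}. We then colour the remaining edges of $\cB$ one by one; each of them meets at most $0.98n$ edges of $\cB$. Finally we colour $\cH\setminus(\cB\cup R)$, which has volume at most $\delta$, in the order given by Corollary~\ref{cor:order}. Each of these edges meets at most $0.26n$ edges of $\cB$ and, by~\eqref{eq:half}, at most $0.52n$ earlier edges outside $\cB$.

So in each of these greedy steps at least $0.02n$ colours are available. By~\eqref{eq:few}, at most $20\delta n$ classes cover more than $n/10$ vertices at any time, and we always choose a colour whose class does not. In the end, every class either covers at most $n/10+\sqrt n$ vertices or has at most two edges. As at most one edge has size greater than $n/10$, there is a colour $c_0$ such that all other classes cover at most $n/5$ vertices.

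\step{2}{Colour $R$.}

We treat the vertices $u\in U$ in turn. Let $A$ be the set of edges of $R$ at $u$, and let $C$ be the set of colours other than $c_0$ which do not yet appear at $u$. Since $d_\cH(u)\le n-1$, we have $|C|\ge|A|$. Say that $c\in C$ \emph{suits} $uv\in A$ if $c$ does not yet appear at $v$.

By~\eqref{eq:half} and since $v\notin U$, each $uv\in A$ is suited by at least $n-1-0.51n-n/10\ge n/3$ colours. Each class has gained at most $|U|$ edges since Step~1, so each $c\in C$ suits all but at most $n/5+2|U|\le n/3$ edges of $A$. Hall's condition therefore holds: a non-empty set of at most $n/3$ edges of $A$ is suited by at least $n/3$ colours, and every colour in $C$ suits some member of any larger set. Thus we can give the edges of $A$ distinct colours which suit them, as required.
\end{proof}

\section{Colouring hypergraphs which are close to a complete graph}\label{sec:complete}

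We now turn to the second extremal case.

\begin{lemma}\label{lem:complete}
Let $0<1/n\ll\delta\ll1$. If $\vol(\Hlong)\le\delta$, then $\chi'(\cH)\le n$.
\end{lemma}
\begin{proof}
Let $\rho:=10^{-4}$ and choose $\alpha$ with $\delta\ll\alpha\ll\rho$. Let
\[
Z:=\{v\in V:\ell(v)\ge1\}\qquad\text{and}\qquad W:=\{v\in V:d_G(v)<(1-\alpha)n\}.
\]
Since $G$ has at most $\delta\binom n2$ non-edges, $|W|\le\alpha n$ and every edge of $\cH$ has size at most $\alpha n/2$. All long edges lie inside $Z$, so $\Delta(\Hlong)\le|Z|/2$.

\step{1}{Colour $\Hlong$ with $k\le|Z|/2+\alpha n$ colours so that the sets $X_1,\dots,X_k$ covered by the classes are non-empty, distinct, and of size at most $\alpha n$.}

We colour greedily from a palette of $\lfloor|Z|/2+\alpha n\rfloor$ colours, in the order given by Corollary~\ref{cor:order}. Write $X_c$ for the set currently covered by colour $c$. When colouring $e$, we exclude a colour $c$ if
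\begin{itemize}
\item[(i)] $X_c\cap e\ne\varnothing$, or
\item[(ii)] $X_c\cap e=\varnothing$ and $X_c\cup e=X_{c'}$ for some colour $c'$, or
\item[(iii)] $|X_c|>\alpha n/2$.
\end{itemize}
This keeps the non-empty sets $X_c$ distinct and of size at most $\alpha n$. In (ii), linearity implies that $c'$ appears on $|e|\ge3$ edges meeting $e$, none of which lies inside $e$. Hence $X_c=X_{c'}\setminus e$ is non-empty, so $c'$ determines $c$. It follows that the number of colours excluded by (i) and (ii) together is at most the number of earlier edges meeting $e$, which is at most $|Z|/2+n\sqrt{2\delta}$. By~\eqref{eq:vol}, at most $2\delta n/\alpha$ colours are excluded by (iii). So some colour is always available. Finally, we discard the unused colours.

\step{2}{For each $c\in[k]$, choose a vertex which the class of colour $c$ is allowed to miss.}

We choose $z_c\notin X_c$ with $d_G(z_c)\ge0.9n$ so that $j(v):=|\{c\in[k]:z_c=v\}|$ satisfies
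\begin{equation}\label{eq:j}
j(v)\le\ell(v)+1\text{ for all $v\in V$, with equality for at most one $v$.}
\end{equation}
If $|Z|\ge n/10$, then $|Z\setminus(W\cup X_c)|\ge|Z|-2\alpha n\ge k$ for each $c$, so we can choose distinct vertices $z_c\in Z\setminus(W\cup X_c)$. If $|Z|<n/10$, then every vertex has degree at least $0.9n$ in $G$. In this case, number the colours so that $|X_1|\le\dots\le|X_k|$. As these sets are distinct, we can choose $z_c\in X_{c+1}\setminus X_c$ for each $c<k$, and we let $z_k$ be any vertex outside $X_k$. Since each $v$ lies in exactly $\ell(v)$ of the sets $X_c$, this gives~\eqref{eq:j}.

\step{3}{Extend the colour classes using edges of $G$.}

We successively construct edge-disjoint matchings $M_1,\dots,M_k$ in $G$. Writing $G_c:=G\setminus(M_1\cup\dots\cup M_{c-1})$, we require that
\begin{equation}\label{eq:cover}
\text{$M_c$ misses all of $X_c$, and covers every $v\notin X_c\cup\{z_c\}$ with $d_{G_c}(v)\ge n/3$.}
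\end{equation}
Note that $k\le(1/2+\alpha)n$. Observation~\ref{obs:matching} will suffice until $c$ is close to $n/2$, and we save some edges for the last few matchings. Fix a graph $R$ on $V$ with $\Delta(R)\le2\rho n$ which has at least $\rho n^2/50$ edges between any two disjoint sets of size at least $n/5$. (By Chernoff's inequality, the random graph with edge probability $\rho$ has these properties with high probability.) Call $c$ \emph{late} if $c>(1/2-3\rho)n$; at most $4\rho n$ colours are late. We will ensure that $M_c$ has at most $\alpha n$ edges in $R$ if $c$ is not late, and at most $\alpha n+12\rho n$ if it is. Thus at every stage
\begin{equation}\label{eq:R}
|R\setminus G_c|\le(\delta+\alpha+48\rho^2)n^2<\rho n^2/50-n.
\end{equation}

To construct $M_c$, let $T$ be the set of vertices $v\notin X_c$ with $d_{G_c}(v)\ge n/3$. It contains $z_c$ and all vertices outside $W\cup X_c$. If $|T|$ is odd, remove $z_c$ from $T$. Any perfect matching of $G_c[T]$ now satisfies~\eqref{eq:cover}. Each vertex of $T\cap W$ has at least $n/3-2\alpha n-1\ge|W|$ neighbours in $T\setminus W$ in the graph $G_c$, so we can greedily match $T\cap W$ into $T\setminus W$. This uses at most $\alpha n$ edges. The set $T'$ of remaining vertices of $T$ has even size, is disjoint from $W$, and satisfies $|V\setminus T'|\le3\alpha n+1$. So $J:=G_c[T']$ has minimum degree at least $n-c-4\alpha n\ge(1/2-5\alpha)n$.

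By Observation~\ref{obs:matching}, $J\setminus R$ has a matching $M$ with at least $\min(|T'|/2,\,n-c-3\rho n)$ edges. If $c$ is not late, then $M$ is perfect and we are done. If $c$ is late, then $M$ is at most $4\rho n$ edges short of being perfect, and we repeatedly enlarge it within $J$ as follows. Let $x,y\in T'$ be two vertices missed by $M$. Each of them has at least $(1/2-5\alpha-8\rho)n\ge0.45n$ neighbours in $J$ which are covered by $M$. Among these, choose disjoint sets $A\subseteq N_J(x)$ and $B\subseteq N_J(y)$ of size $\lceil n/5\rceil$. Write $v'$ for the partner of $v$ in $M$. The sets $\{a':a\in A\}$ and $\{b':b\in B\}$ are disjoint, so by~\eqref{eq:R} there is an edge $a'b'\in J\setminus M$ with $a\in A$ and $b\in B$. We replace $aa'$ and $bb'$ by $xa$, $a'b'$ and $by$. After at most $4\rho n$ such steps, $M$ is a perfect matching of $J$ with at most $12\rho n$ edges in $R$. Together with the greedily chosen edges, it forms $M_c$.

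\step{4}{Colour the leftover graph.}

Give colour $c$ to the edges of $M_c$ for each $c\in[k]$, and let $L\subseteq G$ be the graph of uncoloured edges. If $d_L(v)<n/3$, then certainly $d_L(v)\le n-k-1$. Otherwise, $v$ is covered by at least $k-j(v)$ colour classes by~\eqref{eq:cover}, so~\eqref{eq:long} gives
\[
d_L(v)\le n-k-1+j(v)-\ell(v).
\]
By~\eqref{eq:j} and Theorem~\ref{thm:vizing}, we can colour $L$ with $n-k$ new colours.
\end{proof}

\section{Vertex absorption in the non-extremal case}\label{sec:absorb}

The following lemma shows that the two kinds of room described in Section~\ref{sec:overview} are sufficient.

\begin{lemma}\label{lem:absorb}
Let $0<1/n\ll1/r_0\ll\sigma\ll1$, where $m:=1/\sigma$ is an integer. Suppose that
\begin{itemize}
\item[(i)] the edges of $\cH$ of size greater than $r_0$ can be coloured with at most $(1-\sigma)n$ colours, and
\item[(ii)] the set $Y:=\{v\in V:d_G(v)\le(1-\sigma)n\}$ has size at least $\sigma n$.
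\end{itemize}
Then $\chi'(\cH)\le n$.
\end{lemma}
\begin{proof}
Choose $\xi$, $\eta$ and an integer $t\ge r_0$ with $1/n\ll1/t\ll\xi\ll\eta\ll\sigma$.

\step{1}{Classify the edges by size, and choose the reservoir.}

The $t$ sets $\{e\in\cH:t^j<|e|\le t^{j+1}\}$ with $j\in[t]$ are disjoint, so one of them has volume at most $1/t$. Fix such a $j$ and let $r:=t^j\le t^t$. Call an edge $e$ \emph{small} if $|e|\le r$, \emph{medium} if $r<|e|\le tr$, and \emph{large} otherwise. By~\eqref{eq:deg} and Corollary~\ref{cor:order},
\begin{equation}\label{eq:medium}
\text{the medium edges can be partitioned into at most $\xi n$ matchings,}
\end{equation}
and by~\eqref{eq:deg},
\begin{equation}\label{eq:conflict}
\text{any set of at most $r$ vertices meets at most $n/t\le\xi n$ large edges.}
\end{equation}

Assign each vertex independently and uniformly at random to one of $m$ parts $V_1,\dots,V_m$. By Chernoff's inequality, we can fix an outcome such that for all $i\in[m]$,
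\begin{equation}\label{eq:parts}
|S\cap V_i|=\sigma|S|\pm\xi n\quad\text{for all }S\in\{V,Y\}\cup\{N_G(v):v\in V\}\cup\{Y\setminus e:e\in\cH\}.
\end{equation}
In particular, $Y_i:=Y\cap V_i$ has size at least $\sigma^2n/2$. Let $R$ consist of all edges of $G$ which lie inside a part. Then $d_R(v)=\sigma d_G(v)\pm\xi n$ for every $v$, so by~\eqref{eq:long},
\[
d_{\cH\setminus R}(v)\le(1-\sigma)d_G(v)+\xi n+\frac{n-d_G(v)}2=(1-\sigma+\xi)n-\Big(\frac12-\sigma\Big)(n-d_G(v)).
\]
With $D:=\lceil(1-\sigma+\xi)n\rceil$, it follows that
\begin{equation}\label{eq:D}
\Delta(\cH\setminus R)\le D,\qquad\text{and}\qquad d_{\cH\setminus R}(y)\le D-\sigma n/3\text{ for all }y\in Y.
\end{equation}
Call a matching \emph{roomy} if it misses at least $4\eta n$ vertices of $Y_i$ for every $i\in[m]$.

\step{2}{Partition $\cH\setminus R$ into matchings $M_1,\dots,M_k$, where $k\le(1-\sigma+\eta)n$ and $M_2,\dots,M_k$ are roomy.}

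Form a multi-hypergraph $\cH^*$ from the small edges of $\cH\setminus R$ as follows. For each $i\in[m]$, add a set $Q_i$ of $\lceil8\eta n\rceil$ new vertices, and join each $q\in Q_i$ to $Y_i$ by exactly $D$ \emph{dummy} edges of size two, spread as evenly as possible over $Y_i$. Since $D/|Y_i|\le2m^2$, each pair of vertices lies in at most $2m^2$ edges of $\cH^*$. Each $y\in Y$ lies in at most $2m^2\lceil8\eta n\rceil\le\sigma n/3$ dummy edges, so $\Delta(\cH^*)\le D$ by~\eqref{eq:D}.

Take a palette of $D+\lceil2\xi n\rceil$ colours, and colour the large edges from it using (i). To each edge of $\cH^*$ assign the list of those colours which appear on no large edge meeting it. By~\eqref{eq:conflict}, each list has size at least $(1+\xi)D$. So by Theorem~\ref{thm:kahn} the colouring extends to $\cH^*$.

At most $3\xi n$ colours are absent at any $q\in Q_i$. Hence for each $i$, at most $6\xi n$ colours are absent at more than half of the vertices of $Q_i$. Any other colour appears on at least $4\eta n$ dummy edges between $Q_i$ and $Y_i$. Thus, once the dummy edges are deleted, all but at most $6m\xi n$ classes are roomy. Adding the matchings from~\eqref{eq:medium}, we obtain a partition of $\cH\setminus R$ into at most $D+4\xi n$ matchings, of which at most $7m\xi n$ are not roomy.

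Split each matching which is not roomy into as few pieces as possible, subject to each piece being a single edge or covering at most $\eta n$ vertices. Any two of its pieces together cover more than $\eta n$ vertices, so it has at most $2/\eta+1\le3/\eta$ pieces. The total number of matchings is now
\[
k\le D+4\xi n+21m\xi n/\eta\le(1-\sigma+\eta)n.
\]
A piece covering at most $\eta n$ vertices is roomy, since $|Y_i|\ge5\eta n$. By~\eqref{eq:parts}, a piece $\{e\}$ is roomy if $|Y\setminus e|\ge|Y|/3$, and by linearity this fails for at most one edge $e$. So at most one of the $k$ matchings is not roomy, as required.

\step{3}{Extend the matchings using edges of $R$.}

Throughout this step, $L$ denotes the graph of those edges of $R$ which have not yet been added to a matching. Call a vertex $v$ \emph{heavy} if currently $d_L(v)\ge n-k$. Since $n-k\ge(\sigma-\eta)n$, the following hold at all times.
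\begin{itemize}
\item[(H1)] No vertex $y\in Y$ is heavy, because $d_R(y)\le(\sigma-\sigma^2+\xi)n$.
\item[(H2)] Every heavy $v\in V_i$ satisfies $|V_i\setminus N_L(v)|\le2\eta n$, because $N_L(v)\subseteq V_i$ and $|V_i|\le(\sigma+\xi)n$.
\end{itemize}

Call $v$ \emph{full} if $d_\cH(v)=n-1$, or equivalently $d_G(v)=n-1$. Any two full vertices in the same part are adjacent in $R$. So we can begin by extending $M_1$ so that it misses at most one full vertex in each part.

Next we treat $c=2,\dots,k$ in turn, and for each $i\in[m]$ we do the following. Let $O$ be the set of heavy vertices in $V_i$ which are missed by $M_c$. Take a maximal matching in $L[O]$, and let $I$ be the set of vertices of $O$ that it misses. Then $I$ is independent in $L$, so $|I|\le2\eta n$ by (H2). By Step~2, at least $4\eta n$ vertices of $Y_i$ are missed by $M_c$. None of them lies in $O$ by (H1), and each vertex of $I$ is adjacent in $L$ to at least $2\eta n$ of them by (H2). So we can greedily match $I$ to such vertices. We add both matchings to $M_c$, which now covers $O$.

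\step{4}{Colour the leftover graph.}

Suppose that $v$ is still heavy after Step~3. Then it was heavy throughout, so it is covered by each of $M_2,\dots,M_k$. Hence
\[
n-k\le d_L(v)\le d_\cH(v)-(k-1)\le n-k.
\]
Equality holds throughout, so $d_L(v)=n-k$, and $v$ is a full vertex missed by $M_1$. Each part contains at most one such vertex. By Theorem~\ref{thm:vizing}, each $L[V_i]$ can be coloured with $n-k$ colours. As $L$ has no edges between different parts, $\chi'(\cH)\le k+\chi'(L)\le n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants with
\[
0<1/n_0\ll1/r_0\ll\sigma\ll\delta\ll1,
\]
where $1/\sigma$ is an integer, and let $\cH$ be a linear hypergraph on $n\ge n_0$ vertices. Each vertex lies in at most $n-1$ edges of size at least two, so singleton edges can be coloured last, and we delete them. By adding each pair of vertices which lies in no edge as a new edge, we may assume that $\cH$ is a linear space.

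If $\vol(\Hbig)\ge1-\delta$, then we are done by Lemma~\ref{lem:plane}. If $\vol(\Hlong)\le\delta$, then we are done by Lemma~\ref{lem:complete}. So assume that neither holds. Then Lemma~\ref{lem:large} gives condition (i) of Lemma~\ref{lem:absorb}. With $Y$ as in condition (ii), we have
\[
\delta n(n-1)\le\vol(\Hlong)\,n(n-1)=\sum_{v\in V}(n-1-d_G(v))\le|Y|n+\sigma n^2,
\]
so $|Y|\ge\sigma n$. Thus Lemma~\ref{lem:absorb} applies, and $\chi'(\cH)\le n$.
\end{proof}

\end{document}
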